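\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Coherent systems of higher genus]{Coherent Systems of Higher Genus:\\
Complete results for $g\le5$ and for large slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Vector bundle, coherent system, moduli space, Petri map}
\subjclass[2020]{Primary: 14H60; Secondary: 14H51, 14D20}

\begin{abstract}
For a Petri curve of genus $2\le g\le5$, we determine all $\alpha$ and all types $(n,d,k)$ for which $\alpha$-stable coherent systems exist. With exactly two exceptions, the moduli spaces are smooth and irreducible of the expected dimension. It follows that the Gieseker--Petri theorem extends to stable coherent systems of all ranks precisely when $g\le4$. On an arbitrary curve of any genus $g\ge2$, we settle existence and irreducibility for all $k$ and $\alpha$ when $d/n\ge1+(g+1)^2/4$. This bound is sharp for odd $g\ge5$.
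\end{abstract}
\maketitle

\section{Introduction}

Let $C$ be a smooth projective curve of genus $g$ with canonical bundle $K$. A vector bundle $E$ on $C$ of rank $n$ and degree $d$, together with a $k$-dimensional space $V$ of its sections, is called a {\it coherent system of type} $(n,d,k)$. Each real number $\alpha>0$ gives a slope
$$
\mu_\alpha(E,V):=\frac{d+\alpha k}{n},
$$
hence a notion of $\alpha$-stability and a moduli space $G(\alpha;n,d,k)$ of $\alpha$-stable systems \cite{kn}. The expected dimension of this space is
$$
\beta(n,d,k):=n^2(g-1)+1-kh,\qquad\mbox{where}\quad h:=k-d+n(g-1).
$$
It is smooth of this dimension at $(E,V)$ exactly when the {\it Petri map}
$$
V\otimes H^0(E^*\otimes K)\to H^0(E\otimes E^*\otimes K)
$$
is injective. One calls $C$ a {\it Petri curve} if this always holds for $n=1$. By the Gieseker--Petri theorem, the general curve is a Petri curve.

For $g=0$, Lange and Newstead proved that the non-empty moduli spaces are smooth and irreducible of dimension $\beta$ \cite{ln1}. In \cite{ln2}, the starting point of this paper, they used flips to study the range of $\alpha$ for which stable systems exist, and determined it for $k=3$. They also solved these problems for $g=1$ \cite{lnell}.

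For $g\ge2$, non-emptiness, irreducibility, dimension and smoothness are the first questions on Newstead's list \cite[section 2]{nq}. Non-emptiness is understood for $k\le n$ \cite{bgmmn1} and for $d\le2n$ \cite{bgmmn2}, and largely for $k=n+1$ on Petri curves \cite{bbn}. Teixidor i Bigas \cite{te} has constructed components of the expected dimension on general curves for a wide range of types; see \cite{ns} for a survey. For $g=4,5$, there are bounds and examples for Brill--Noether loci, which correspond to small $\alpha$, in \cite{ln4,ln5}. We know of no non-hyperelliptic curve for which the literature covers all types and all $\alpha$. Here we cover them on every Petri curve of genus at most $5$, and on every curve when the slope $d/n$ is large. For $g\ge6$, a bounded region of the $(d/n,k/n)$-plane remains open.

The difference from genus $0$ lies in the obstruction groups $\Ext^2$. For $g\le5$ we show, by induction on the rank, that they vanish between semistable systems of equal slope, apart from one value of the slope. A Chern class argument then gives irreducibility. Existence is decided by using flips to move $\alpha$ to $0$ or $\infty$, where Serre duality or the dual span construction reduces the type. In higher genus the obstructions do not vanish, and we bound them instead.

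The paper is arranged as follows. Section 2 fixes notation and states the known results that we use, and section 3 contains two general lemmas. In section 4 we prove the vanishing theorem. From it we deduce in section 5

\medskip\noindent{\bf Theorem \ref{th:irr}.} {\em Let $C$ be a Petri curve of genus $2\le g\le5$. Every non-empty $G(\alpha;n,d,k)$ is smooth and irreducible of dimension $\beta(n,d,k)$, with two exceptions. For $g=4$, $G(\alpha;1,3,2)$ consists of two reduced points. For $g=5$, $G(\alpha;2,8,4)$ is a smooth irreducible surface, whereas $\beta=1$.}

\medskip\noindent{\bf Corollary \ref{cor:petri}.} {\em On a curve $C$ of genus $g\ge2$, the Petri map is injective for every $\alpha>0$ and every $\alpha$-stable coherent system if and only if $C$ is a Petri curve and $g\le4$.}

\medskip
Section 6 deals with existence. For types $v=(n,d,k)$ and $v'=(n',d',k')$, put
\begin{equation}\label{eq:chi}
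\chi(v,v'):=nd'-n'd-(g-1)nn'+kh'.
\end{equation}
Let $p:=(1,g-1,2)$, and let $\cE$ be the following ordered list of types:
$$
\begin{array}{ll}
g=2:&(1,0,1),\ (1,2,2);\\
g=3:&(1,0,1),\ (2,4,3),\ (1,4,3);\\
g=4:&(1,0,1),\ (3,6,4),\ (4,12,7),\ (3,12,7),\ (1,6,4);\\
g=5:&(j^2,\ 4j^2-4j,\ 2j^2-2j+1),\quad j=1,2,3,\ldots;\ \ldots,-3,-2,-1.
\end{array}
$$
These types play the part of the exceptional bundles in the theorem of Dr\'ezet and Le Potier \cite{dlp} on $\PP^2$.

\medskip\noindent{\bf Theorem \ref{th:ex}.} {\em Let $C$ be a Petri curve of genus $2\le g\le5$, let $v=(n,d,k)$ with $n,k\ge1$, and let $\alpha>0$.
\begin{itemize}
\item[(i)] If $v\in\cE$, then $G(\alpha;v)$ is a point.
\item[(ii)] If $v=np$, then $G(\alpha;v)\ne\emptyset$ if and only if $n\le g-3$.
\item[(iii)] If $g\ge4$, $v\ne np$ and $\mu_\alpha(v)=\mu_\alpha(p)$, then $G(\alpha;v)\ne\emptyset$ if and only if $d\ge2k$.
\item[(iv)] In all other cases, $G(\alpha;v)\ne\emptyset$ if and only if
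\begin{itemize}
\item[(a)] $(n-k)\alpha<d$;
\item[(b)] the last $e\in\cE$ with $\mu_\alpha(e)\le\mu_\alpha(v)$ satisfies $\chi(v,e)\le0$, and also $\chi(e,v)\le0$ if the two slopes are equal;
\item[(c)] $\gcd(n,d,k)=1$ if $\beta(v)=1$.
\end{itemize}
\end{itemize}}

\medskip
In section 7 we turn to arbitrary curves. Theorem \ref{th:gen} gives irreducibility for all $\alpha$ whenever $h\le0$ and $nh+(k-2n)(gn-k)\le0$. It implies

\medskip\noindent{\bf Corollary \ref{cor:gen}.} {\em Let $C$ be any curve of genus $g\ge2$. Suppose that $k\ge1$, $\alpha>0$ and $d/n\ge1+(g+1)^2/4$. Then $G(\alpha;n,d,k)\ne\emptyset$ if and only if $k\le d-n(g-1)$ and $(n-k)\alpha<d$. In that case it is an integral local complete intersection of dimension $\beta(n,d,k)$, whose birational type does not depend on $\alpha$.}

\medskip
The examples of section 8 show that this bound is sharp for odd $g\ge5$. They also show that, unlike in genus $0$, the set of $\alpha$ for which stable systems exist need not be an interval.

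All curves are smooth, projective and defined over $\mathbb C$, and $g\ge2$ from now on.

\section{The set up}

For a coherent system $x=(E,V)$ of type $v=(n,d,k)$, we write $\mu=d/n$ and $\lambda=k/n$, and denote by $N_x$ the kernel of $V\otimes\cO\to E$. Numerical functions of types will also be applied to systems. For a bundle $E$, we put $\lambda(E)=h^0(E)/\rk E$. Throughout, $c:=2g-2$.

Coherent systems lie in the abelian category of all maps $V\otimes\cO\to E$ with $E$ coherent. We need the following facts from \cite{he} and \cite[section 3]{bgmn}. The groups $\Ext^i(x,y)$ vanish for $i>2$, and the alternating sum of their dimensions is the number $\chi(x,y)$ of (\ref{eq:chi}). In particular
$$
\chi(v,v)=kh-(g-1)n^2=1-\beta(v).
$$
(The numbers $C_{12}$ and $C_{21}$ of \cite{ln2} are values of $-\chi$.) For $y=(E',V')$,
\begin{equation}\label{eq:ext2}
\Ext^2(x,y)\simeq H^1(N_x^*\otimes E')\simeq\Hom(E',N_x\otimes K)^*.
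\end{equation}
For $y=x$ this is dual to the kernel of the Petri map. The versal deformation of $x$ has tangent space $\Ext^1(x,x)$ and is defined by $\dim\Ext^2(x,x)$ equations. Hence every component of $G(\alpha;v)$ has dimension at least $\beta(v)$. Note also that
\begin{equation}\label{eq:simple}
\chi(x,x)\le1\quad\mbox{if $x$ is simple and }\Ext^2(x,x)=0.
\end{equation}

A {\it subsystem} $(F,W)$ of $(E,V)$ consists of a subsheaf $F$ and a subspace $W\subset V\cap H^0(F)$. It is {\it saturated} if $F$ is a subbundle and $W=V\cap H^0(F)$; the quotient is then a coherent system. We put $\mu_\infty=\lambda$ and define $\alpha$-(semi)stability for all $\alpha\in[0,\infty]$ by testing proper non-zero saturated subsystems. The value $\alpha=\infty$ will be used only when $k>n$. Thus $0$-stability is stability of $E$, and for $0<\alpha<\infty$ we get the usual notion. If there is a non-zero map $x\to y$ of $\alpha$-stable systems of different ranks, then $\mu_\alpha(x)<\mu_\alpha(y)$.

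Fix a type and $\alpha_0\in[0,\infty]$, and let $\alpha$ be sufficiently close to $\alpha_0$. Then $\alpha$-semistable systems are $\alpha_0$-semistable. Moreover, a subsystem of an $\alpha_0$-semistable system can violate $\alpha$-stability only if it has the same $\alpha_0$-slope. In particular, $\alpha_0$-stable systems are $\alpha$-stable, and hence simple. (For $\alpha_0=\infty$, use that generically generated sheaves have non-negative degree; compare \cite[section 4]{bgmn}.)

We shall use the following bounds for a semistable bundle $E$ of rank $n$ and degree $d$:
\begin{itemize}
\item $h^0(E)\le n+d/2$ if $0\le\mu\le c$ (Clifford's theorem, \cite[Theorem 2.1]{bgn});
\item $h^0(E)\le(d+n)/2$ if $C$ is not hyperelliptic and $1\le\mu\le2g-3$ (Re \cite{re});
\item $h^0(E)\le n+(d-n)/3$ if $C$ has genus $5$ and Clifford index $2$, and $1\le\mu\le4$ (Mercat \cite[Theorem 1]{me}).
\end{itemize}

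\begin{theorem}[{\cite[Theorem 3.3]{bgmmn1}}]\label{th:known}
Let $n\ge2$, $0<k\le n$ and $\alpha>0$. Then $G(\alpha;n,d,k)\ne\emptyset$ if and only if $(n-k)\alpha<d$, $k\le n+(d-n)/g$ and $(n,d,k)\ne(n,n,n)$.
\end{theorem}

The next lemma is a form of the dual span construction (see \cite[section 5.4]{bgmn}).

\begin{lemma}\label{lem:span}
If $x=(E,V)$ is $\infty$-stable of type $(n,d,k)$, then $(N_x^*,V^*)$ is $\infty$-stable. Moreover there is an $\infty$-stable system of type $(k-n,d,k)$.
\end{lemma}

\begin{proof}
For $W\subset V$, let $r(W)$ be the rank of the subsheaf generated by $W$. Then $\infty$-stability means that $r(V)=n$ and $r(W)/\dim W>n/k$ for $0\ne W\ne V$. If $\dim W=w$, the annihilator $W^\perp$ generates a subsheaf of $N_x^*$ of rank $(k-w)-(n-r(W))$. So the condition for $W^\perp$ is equivalent to that for $W$. The condition involves only the generic fibre, and $\deg N_x^*\le d$. We can therefore enlarge $N_x^*$ to a bundle of degree $d$ without losing stability.
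\end{proof}

\section{The strategy}

Two lemmas, valid on any curve, underlie the paper. The first shows that a non-zero obstruction group produces a subsystem of large slope, unless the curve carries a stable bundle with many sections. Its proof adapts Butler's analysis of subbundles of kernel bundles \cite{bu}.

\begin{lemma}\label{lem:butler}
Let $x=(E,V)$ and $y=(E',V')$, and suppose that $\Ext^2(x,y)\ne0$. Let $Q$ be a stable quotient of $E'$ of minimal slope, and $M^*$ a stable subbundle of $N_x$ of maximal slope. Then $\mu(M)>0$, $\lambda(M)>1$ and $\mu(Q)+\mu(M)\le c$. Moreover $x$ has a subsystem $z$ with
$$
\mu(z)\ge\frac{\mu(M)}{\lambda(M)-1},\qquad\lambda(z)\ge\frac{\lambda(M)}{\lambda(M)-1}.
$$
\end{lemma}

\begin{proof}
By (\ref{eq:ext2}) there is a non-zero map $E'\to N_x\otimes K$, so $\mu(Q)\le c-\mu(M)$. Let $W\subset V$ be the smallest subspace with $M^*\subset W\otimes\cO$, and let $w=\dim W$. Then $W^*$ injects into $H^0(M)$ and generates $M$. Since $H^0(M^*)=0$, we have $\deg M>0$ and $w>\rk M$.

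Let $z=(F,W)$, where $F$ is the subsheaf generated by $W$, and let $r=\rk F$. Then $M^*\subset N_z\subset N_x$. The first inclusion gives $w/(w-r)\le\lambda(M)$, that is $(w-r)/r\ge1/(\lambda(M)-1)$. The second gives $\deg F=-\deg N_z\ge(w-r)\mu(M)$. Both inequalities follow.
\end{proof}

The second lemma replaces the codimension estimates for flip loci used in \cite{bgmn,ln2}. Arguments of this kind are standard for general sheaves (compare \cite{dlp}). If $\Ext^2(x_0,x_0)=0$, then $x_0$ belongs to a family over a smooth irreducible base whose Kodaira--Spencer maps are all surjective. A very general member of such a family will be called {\it generic}.

\begin{lemma}\label{lem:generic}
Let $x$ be generic, and let $0\to a\to x\to b\to0$ be an exact sequence of coherent systems with $\Ext^2(b,x)=0$. Then
$$
\chi(a,b)\ge-\dim\Ext^2(a,a).
$$
\end{lemma}

\begin{proof}
The saturated subsystems of members of the family are parametrised by countably many smooth varieties mapping to the base. By generic smoothness, these maps are submersive at all points over $x$. So every first order deformation of $x$ extends to one of the pair $a\subset x$. Hence the composite
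$$
\Ext^1(x,x)\to\Ext^1(a,x)\to\Ext^1(a,b)
$$
is zero. The first map is surjective because $\Ext^2(b,x)=0$. So the second is zero, and $\Ext^1(a,b)$ injects into $\Ext^2(a,a)$.
\end{proof}

\section{The case $g\le5$}

In sections 4--6, $C$ is a Petri curve of genus $2\le g\le5$ unless otherwise stated. The three bounds quoted in section 2 give, for a semistable bundle $E$,
\begin{equation}\label{eq:two}
\mu(E)\le g-1\ \Longrightarrow\ \lambda(E)\le2,
\end{equation}
where $\lambda(E)=2$ is possible only if $g\ge4$ and $\mu(E)=g-1$. We begin by improving this estimate.

\begin{proposition}\label{prop:bound}
Let $E$ be a stable bundle with $\lambda(E)>1$. Then
\begin{equation}\label{eq:bound}
\lambda(E)\,(c-\mu(E))\le c,
\end{equation}
with equality only if $\mu(E)=g-1$ and $\lambda(E)=2$.
\end{proposition}

\begin{proof}
For any stable $E$, let $v=(n,d,k)$ be the type of $x=(E,H^0(E))$, so that $h=h^1(E)$. We prove the proposition by induction on $n$, together with the statement
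\begin{equation}\label{eq:bn}
\chi(v,v)\le1\quad\mbox{if }v\ne np.
\end{equation}

For (\ref{eq:bn}), Serre duality allows us to assume that $\mu(E)\le g-1$, and then $k<2n$. By (\ref{eq:simple}) it is enough to show that $\Ext^2(x,x)=0$. Suppose not, and take $M$ and $z$ from Lemma \ref{lem:butler}, with $Q=E$. Let $r$ be the rank of the subsheaf generated by $H^0(E)$. Applying (\ref{eq:two}) to its Harder--Narasimhan factors gives $k\le2r$. So $\rk M\le k-r\le k/2<n$, and (\ref{eq:bound}) holds for $M$. Hence
$$
\mu(E)\ge\mu(z)\ge\frac{\mu(M)}{\lambda(M)-1}\ge c-\mu(M)\ge\mu(E).
$$
Equality holds throughout. So $\lambda(M)=2$, and the sheaf underlying $z$ is $E$. This gives $\lambda(E)\ge\lambda(z)\ge2$, a contradiction.

Now let $k>n$. If $v=np$, then (\ref{eq:bound}) is an equality, so assume that $v\ne np$. We have
$$
k(cn-d)-cn^2=\chi(v,v)-f,\qquad f:=(k-2n)^2+(5-g)n(k-n).
$$
By (\ref{eq:bn}), this is negative unless $f\le\chi(v,v)\le1$. In that case there are three possibilities.
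\begin{itemize}
\item $g=4$, $n=1$, $k=2$ and $kh=4$. Then $v=p$.
\item $g=5$, $k=2n$ and $2n(h-2n)\in\{0,1\}$. Then $v=np$.
\item $g=5$, $k=2n\pm1$ and $kh=4n^2+1$. Then the odd number $k>1$ divides $2$.
\end{itemize}
None of these can occur.
\end{proof}

We call $\alpha\in[0,\infty]$ {\it special} for a type $v$ if $g\ge4$ and $\mu_\alpha(v)=\mu_\alpha(p)$. A type outside $\NN p$ has at most one special value.

\begin{theorem}\label{th:van}
Let $\alpha\in[0,\infty]$, and let $x$ and $y$ be $\alpha$-semistable with $\mu_\alpha(x)\le\mu_\alpha(y)$. Suppose that $\Ext^2(x,y)\ne0$. Then $\alpha$ is special for both $x$ and $y$. If moreover $0<\alpha<\infty$, then $x$ has a subsystem and $y$ has a quotient with types in $\NN p$.
\end{theorem}

\begin{proof}
Take $Q$, $M$ and $z$ from Lemma \ref{lem:butler}, and let $q$ be the quotient system of $y$ with underlying bundle $Q$. By semistability,
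\begin{equation}\label{eq:chain}
\mu_\alpha(z)\le\mu_\alpha(x)\le\mu_\alpha(y)\le\mu_\alpha(q).
\end{equation}
If $\mu(Q)\le0$, then $\mu(z)>0\ge\mu(q)$ and $\lambda(z)>1\ge\lambda(q)$, which contradicts (\ref{eq:chain}). So $\mu(Q)$ and $\mu(M)$ lie strictly between $0$ and $c$. Both bundles satisfy (\ref{eq:bound}), trivially so if $\lambda(Q)\le1$. Therefore
\begin{align*}
\mu(z)&\ge\frac{\mu(M)}{\lambda(M)-1}\ge c-\mu(M)\ge\mu(q),\\
\lambda(z)&\ge\frac{\lambda(M)}{\lambda(M)-1}\ge\frac c{\mu(M)}\ge\frac c{c-\mu(Q)}\ge\lambda(q).
\end{align*}
By (\ref{eq:chain}), the first line consists of equalities if $\alpha<\infty$, and the second does if $\alpha>0$. In either case (\ref{eq:bound}) is an equality for $M$, so $\mu(M)=g-1$, $\lambda(M)=2$ and $g\ge4$. The common value in the first line is then $g-1$, and that in the second is $2$. The theorem follows.
\end{proof}

It remains to examine the types $np$. The following construction from quadrics of rank $5$ is well known (see \cite{vo} and \cite[section 7]{ns}).

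\begin{lemma}\label{lem:quadric}
Every Petri curve of genus $g\ge5$ carries an $\infty$-stable system $x$ with $n=2$, $k=4$ and $\Ext^2(x,x)\ne0$.
\end{lemma}

\begin{proof}
The quadrics of rank at most $5$ containing the canonical curve form a family of dimension at least $\binom{g-2}2-\binom{g-4}2-1=2g-8$. A quadric of rank at most $4$ comes from a line bundle $L$ and two pencils, one in $H^0(L)$ and one in $H^0(K\otimes L^*)$. If these spaces have dimensions $a$ and $b$, such data depend on $g-ab+2(a-2)+2(b-2)\le g-4$ parameters. So there is a quadric of rank $5$.

Projection from its vertex gives a non-degenerate map from $C$ to a smooth quadric in $\PP^4$. We identify this quadric with the Lagrangian Grassmannian of a symplectic space $V$ of dimension $4$. The universal sequence pulls back to
$$
0\to E^*\to V\otimes\cO\to E\to0,
$$
where $\det E\simeq K(-Z)$ and $Z\ge0$. By non-degeneracy, every $2$-dimensional subspace of $V$ generates a subsheaf of rank $2$. So $x=(E,V)$ is $\infty$-stable. By (\ref{eq:ext2}), $\Ext^2(x,x)=H^1(E\otimes E)\supset H^1(K(-Z))\ne0$.
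\end{proof}

\begin{proposition}\label{prop:ray}
Let $g\ge4$ and $0<\alpha<\infty$. Then $G(\alpha;np)\ne\emptyset$ if and only if $n\le g-3$. For $g=5$, the space $G(\alpha;2p)$ is a smooth irreducible surface, and $\dim\Ext^2(x,x)=1$ at each of its points.
\end{proposition}

For a general curve, this surface is described in \cite[Proposition 5.1]{nex}.

\begin{proof}
Let $x=(E,V)$ have type $np$. If $E$ is not stable, it has a stable quotient of smaller rank and slope at most $g-1$. By (\ref{eq:two}), $x$ is then not $\alpha$-stable for any $\alpha\in[0,\infty]$. If $E$ is stable, apply (\ref{eq:two}) to the Harder--Narasimhan factors of its subsheaves. This shows that $V=H^0(E)$, that $V$ generates $E$, and that $x$ is $\alpha$-stable for all $\alpha\in[0,\infty]$. Existence for $n=1$ is classical.

Let $g=4$, and let $y=(T,H^0(T))$ have type $p$. Since $\chi(y,x)=n>0$, either $\Hom(y,x)$ or $\Ext^2(y,x)$ is non-zero. So there is a non-zero map $T\to E$ or $E\to K\otimes T^*$. For stable $E$ this forces $n=1$.

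Let $g=5$ and let $E_0=E$ be stable. By Lemma \ref{lem:span}, Serre duality and the first paragraph, $E_1:=N_x\otimes K$ is again stable of rank $n$ and degree $4n$, with $2n$ sections. The operation $E_0\mapsto E_1$ is a composite of two involutions, hence bijective. Iterating it and writing $V_i=H^0(E_i)$, we get exact sequences
$$
0\to E_{i+1}\otimes K^{-1}\to V_i\otimes\cO\to E_i\to0.
$$
They stay exact on global sections after twisting by any $K^j$. For $j=1$ this is a dimension count, and for $j\ge2$ we have $H^1(E_{i+1}\otimes K^{j-1})=0$. So the matrices of linear forms $A_i:V_{i+1}\to V_i\otimes H^0(K)$ form the minimal free resolution of $\Gamma=\bigoplus_jH^0(E\otimes K^j)$ over the canonical ring $R$.

The ring $R$ is a complete intersection of three quadrics $q_1,q_2,q_3$. Over the polynomial ring, write $A_iA_{i+1}=\sum_sq_sz_{s,i}$ with $z_{s,i}:V_{i+2}\to V_i$. By Gulliksen and Eisenbud \cite{gu,ei}, the $z_s$ are chain maps of the resolution, and $\Ext_R^*(\Gamma,\mathbb C)$ is finitely generated over the operators they induce. The resolution is infinite, so for some $i$ the $z_{s,i}$ are not all zero. They induce maps $E_{i+2}\to E_i$, so by stability they are multiples of a single isomorphism $z$. Thus $(A_i,A_{i+1}z^{-1})$ is a linear matrix factorisation of a quadric $q$ containing $C$.

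Such a factorisation is a $\mathbb Z/2$-graded module over the Clifford algebra of $q$. A simple submodule is a spinor factorisation. Its matrices have size $w=2$ if $\rk q\in\{3,4\}$ and $w=4$ if $\rk q=5$, and they have rank $w/2$ at smooth points of the quadric. We obtain a subspace of $V_i$ of dimension $w$ generating a subsheaf of rank at most $w/2$. By $\infty$-stability, $2n=w\le4$.

If $n=2$, then $q$ is smooth and $E_i$ is the bundle constructed from $q$ in Lemma \ref{lem:quadric}. That bundle is fixed by our bijection, so $E\simeq E_i$. It also determines $q$. Hence the smooth quadrics containing $C$ parametrise $G(\alpha;2p)$ bijectively. Finally $\Ext^2(x,x)^*=\Hom(E,E_1)=\mathbb C$, so the tangent space has dimension $\beta+1=2$.
\end{proof}

\section{Irreducibility for $g\le5$}

We use Mukai's Chern class argument for connectedness (see \cite[section 4]{kls}). To remove strictly semistable objects, we first add a line in one fibre.

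\begin{proposition}\label{prop:irr}
Let $v\notin\NN p$ and $0<\alpha<\infty$. If $G(\alpha;v)\ne\emptyset$, it is smooth and irreducible of dimension $\beta(v)$.
\end{proposition}

\begin{proof}
The space $G(\alpha;v)$ is open in $G(\alpha';v)$ for $\alpha'$ near $\alpha$. So we may assume that $\alpha$ is rational and not special. By Theorem \ref{th:van}, $\Ext^2(x,x')=0$ for all $\alpha$-semistable $x,x'$ of type $v$. This gives the smoothness and the dimension.

By the GIT construction \cite{kn}, the stack of these semistable systems has the form $[R/\mathrm{GL}_N]$, where $R$ has a projective good quotient. Here $R$ is smooth. Fix $o\in C$, and let $P\to R$ be the bundle of lines $\ell\subset E_o$. Linearise $P$ by its relative anticanonical bundle, twisted by a large power of the polarisation of $R$.

As for parabolic bundles with small weights, the Hilbert--Mumford criterion need then be checked only on filtrations by subsystems of the same $\alpha$-slope. A proper subsystem $(F,W)$ of this kind contributes a positive multiple of $\rk F/n-\dim(\ell\cap F_o)$. So a pair $(x,\ell)$ is semistable if and only if $\ell$ lies in no such $F_o$, and it is then stable.

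Let $f:(x,\ell)\to(x',\ell')$ be a non-zero map of stable pairs. Its image, and its kernel if non-zero, have the same $\alpha$-slope as $x$. So the kernel does not contain $\ell$. The image therefore contains $\ell'$, and $f$ is an isomorphism. In particular stable pairs are simple. Hence the quotient $X$ of $P$ is smooth and projective, of pure dimension $\delta=\beta(v)+n-1$. Twisted by $\cO_P(1)$, the tautological family descends to a universal family $(\mathbf E,\mathbf V,\mathbf L)$ over $X$.

Fix $\xi=(E,V,\ell)\in X$, and let $\pi:X\times C\to X$ be the projection. Consider the cone, shifted by $[-1]$, of the natural map
$$
R\pi_*(E^*\otimes\mathbf E)\oplus(V^*\otimes\mathbf V)\longrightarrow(V^*\otimes R\pi_*\mathbf E)\oplus(\ell^*\otimes\mathbf E_o/\mathbf L).
$$
Its fibre at $\xi'$ has $H^0=\Hom(\xi,\xi')$, and its $H^2$ is the vanishing group $\Ext^2(x,x')$. So it is represented by a map of vector bundles $A\to B$, with
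$$
\rk B-\rk A=-\chi(v,v)+n-1=\delta-1.
$$
This map fails to be injective only at $\xi$, which is a locus of the expected codimension $\delta$. By the Porteous formula, $c_\delta(B-A)\in H^{2\delta}(X,\mathbb Q)$ is a positive multiple of the class of the point $\xi$. By Grothendieck--Riemann--Roch, it does not depend on $\xi$. Hence $X$ is connected, and so irreducible. An open subset of $X$ maps onto $G(\alpha;v)$, and the result follows.
\end{proof}

\begin{theorem}\label{th:irr}
Let $C$ be a Petri curve of genus $2\le g\le5$. Every non-empty $G(\alpha;n,d,k)$ is smooth and irreducible of dimension $\beta(n,d,k)$, with two exceptions. For $g=4$, $G(\alpha;1,3,2)$ consists of two reduced points. For $g=5$, $G(\alpha;2,8,4)$ is a smooth irreducible surface, whereas $\beta=1$.
\end{theorem}

\begin{proof}
Only the types $np$ remain. For $g\le3$ we have $\chi(np,np)\ge2$, so $G(\alpha;np)=\emptyset$ by Theorem \ref{th:van} and (\ref{eq:simple}). For $g\ge4$, use Proposition \ref{prop:ray} and the classical descriptions of $G^1_3$ in genus $4$ and $G^1_4$ in genus $5$.
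\end{proof}

\begin{cor}\label{cor:petri}
On a curve $C$ of genus $g\ge2$, the Petri map is injective for every $\alpha>0$ and every $\alpha$-stable coherent system if and only if $C$ is a Petri curve and $g\le4$.
\end{cor}

\begin{proof}
The condition for $n=1$ says that $C$ is a Petri curve. Now apply Theorem \ref{th:irr} and Lemma \ref{lem:quadric}.
\end{proof}

\section{Existence for $g\le5$}

Serre duality and the dual span act on types by the involutions
$$
S(n,d,k)=(n,cn-d,h),\qquad D(n,d,k)=(k-n,d,k).
$$
Put $\Phi=DS$. Substitution in (\ref{eq:chi}) gives
$$
\chi(Sw,Sv)=\chi(Dw,Dv)=\chi(\Phi w,v)=\chi(v,w).
$$
So $\Phi^{-1}$ is the numerical action of the Serre functor of the derived category of coherent systems. This category is studied in \cite{ak,fn}, but we need only the identities above. Let $e_0=(0,0,1)$ and $e_j=\Phi^je_0$. Then $\chi(v,e_0)=k$ and
\begin{equation}\label{eq:ej}
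Se_j=e_{-j},\quad De_j=e_{1-j},\quad\chi(e_j,e_j)=1,\quad\chi(v,e_j)=\chi(e_{j+1},v).
\end{equation}
For $g=2,3,4$, the sequence $(e_j)$ has period $3,4,6$ respectively. In all cases the terms different from $e_0$ form the list $\cE$ of the introduction. Both $\mu$ and $\lambda$ increase strictly along this list. For $g=5$, we have $e_j/j^2\to p$ as $|j|\to\infty$.

Let $v=(n,d,k)$ with $n,k\ge1$, and let $\alpha\in[0,\infty]$ be non-special for $v$. Consider the condition
\begin{equation}\label{eq:adm}
\chi(v,e_j)\le0\quad\mbox{for all $j$ such that}\quad\mu_\alpha(e_j)\le\mu_\alpha(v)\le\mu_\alpha(e_{j+1}).
\end{equation}
Here $\mu_\alpha(e_0)$ is read as $-\infty$ on the left and as $+\infty$ on the right, so that such a $j$ always exists. We say that $v$ is {\it $\alpha$-admissible} in either of the following cases:
\begin{itemize}
\item $v\in\cE$;
\item (\ref{eq:adm}) holds, and $v$ is primitive if $\chi(v,v)=0$.
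\end{itemize}
The cone defined by $\chi(v,v)>0$ and $k>0$ is preserved by $S$ and $D$. On this cone we therefore have $\chi(v,e_j)=\chi(\Phi^{-j}v,e_0)>0$ for all $j$. Hence
\begin{equation}\label{eq:cone}
\mbox{an admissible type with $\chi(v,v)>0$ belongs to $\cE$.}
\end{equation}

To study flips, fix $\alpha_0\in[0,\infty]$ and put $\nu=\mu_{\alpha_0}(v)$. A type is {\it on the wall} if its $\alpha_0$-slope is $\nu$. Define
$$
u=(1,\nu,0)\quad\mbox{if }\alpha_0<\infty,\qquad u=(0,1,0)\quad\mbox{if }\alpha_0=\infty.
$$
For $w,w'$ on the wall, we say that $w$ lies {\it above} $w'$ if $\lambda(w)>\lambda(w')$ in the first case, and if $\mu(w)<\mu(w')$ in the second. Then $w'=sw+tu$ with $s\ge0$ and $t>0$, and $\mu_\alpha(w)-\mu_\alpha(w')$ has the sign of $\alpha-\alpha_0$.

\begin{lemma}\label{lem:u}
Let $w$ be a type on the wall with $\lambda(w)>0$ and $\chi(w,w)\le1$. If $\lambda(w)<1$, assume that $w$ is the type of an $\alpha_0$-semistable system. Then $\chi(u,w)<0$ and $\chi(w,u)\le0$, with equality only if $w=e_1$.
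\end{lemma}

\begin{proof}
In this proof, write $w=(n,d,k)$. If $\alpha_0=\infty$, the two numbers are $-n$ and $n-k$, and $k>n$. Otherwise $\nu\ge d/n$ and
$$
\chi(u,w)=d-n\nu-(g-1)n<0,\qquad\chi(w,u)=(k-n)(g-1-\nu)-d.
$$
If $k>n$, then $n\chi(w,u)\le\chi(w,w)-k^2<0$. If $k=n$, then $\chi(w,u)=-d$, and $\chi(w,w)=n(n-d)\le1$ gives $d>0$ or $w=e_1$. If $k<n$, a single section defines a subsystem of type $e_1$, so $\nu\ge\alpha_0$. Hence $(n-k)\nu\le n\nu-k\alpha_0=d$, and $\chi(w,u)<0$.
\end{proof}

We call one type {\it smaller} than another if it has a smaller value of $n+k$.

\begin{lemma}\label{lem:flip}
Let $\alpha_0$ be non-special for $v$, and let $\alpha\ne\alpha_0$ be sufficiently close to $\alpha_0$.
\begin{itemize}
\item[(i)] Suppose that there is an $\alpha$-stable system of type $v$, but no $\alpha_0$-stable one. Then there is an $\alpha_0$-stable system of a smaller type $e$, on the wall and above $v$, such that $\chi(e,e)=1$ and one of $\chi(e,v)$, $\chi(v,e)$ is positive.
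\item[(ii)] Suppose that $\chi(v,v)\ne0$ and that there is an $\alpha_0$-semistable system of type $v$, but no $\alpha$-stable one. Then there is an $\alpha$-stable system of a smaller type $e$ on the wall with $\chi(e,e)=1$. It satisfies $\chi(e,v)>0$ if $\alpha>\alpha_0$, and $\chi(v,e)>0$ if $\alpha<\alpha_0$.
\end{itemize}
\end{lemma}

\begin{proof}
By Theorem \ref{th:van}, $\Ext^2$ vanishes between all $\alpha_0$-semistable systems on the wall. Let $x$ be a generic deformation of the given system. We choose an exact sequence $0\to a\to x\to b\to0$ of non-zero systems on the wall, and one of its ends $w$, as follows.

In (i), take for $w$ a subsystem on the wall of minimal rank if $\alpha<\alpha_0$, and a quotient on the wall of minimal rank if $\alpha>\alpha_0$. Then $w$ is $\alpha_0$-stable. It lies above $v$ because $x$ is $\alpha$-stable.

In (ii), take an $\alpha$-stable proper subsystem of maximal $\alpha$-slope if $\alpha>\alpha_0$, and an $\alpha$-stable proper quotient of minimal $\alpha$-slope if $\alpha<\alpha_0$. Then $w$ is on the wall, and it lies above $v$ or is proportional to $v$.

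In each case $\chi(w,w)\le1$ by (\ref{eq:simple}), and the other end has type $sw+tu$ with $s,t\ge0$. By Lemma \ref{lem:generic},
$$
0\le\chi(a,b)=\begin{cases}s\chi(w,w)+t\chi(w,u)&\mbox{if }w=a,\\ s\chi(w,w)+t\chi(u,w)&\mbox{if }w=b.\end{cases}
$$
If $\chi(w,w)\le0$, Lemma \ref{lem:u} forces $t=0$ and $\chi(w,w)=0$. This is impossible in (i) because $t>0$, and in (ii) because $\chi(v,v)\ne0$. So $\chi(w,w)=1$. Finally, the positive number $1+\chi(a,b)$ equals $\chi(w,v)$ if $w=a$, and $\chi(v,w)$ if $w=b$.
\end{proof}

\begin{proposition}\label{prop:ex}
Let $\alpha\in[0,\infty]$ be non-special for $v$, with $\alpha<\infty$ if $k\le n$. There is an $\alpha$-stable system of type $v$ if and only if $v$ is $\alpha$-admissible.
\end{proposition}

\begin{proof}
We use induction on $n+k$. By the inductive hypothesis and (\ref{eq:cone}), any type $e$ produced by Lemma \ref{lem:flip} belongs to $\cE$. Note that each wall contains at most one member of $\cE$.

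\smallskip
{\it Step 1. Near a non-special $\alpha_0$, the assertion holds either for all $\alpha$ or for none.}

{\it Case 1}: no $e\in\cE$ on the wall lies above $v$ and has $\chi(e,v)>0$ or $\chi(v,e)>0$. By Lemma \ref{lem:flip}(i), the existence of a stable system is independent of $\alpha$ near $\alpha_0$. We check that the same is true of admissibility. This is clear if $v\in\cE$, or if the wall contains no member of $\cE$. Otherwise let $e$ be that member. By (\ref{eq:ej}), condition (\ref{eq:adm}) consists of one or both of the inequalities $\chi(v,e)\le0$ and $\chi(e,v)\le0$. If $e$ lies above $v$, both hold. If not, then $v=se+tu$ with $s>0$ and $t\le0$, and both fail by Lemma \ref{lem:u}.

{\it Case 2}: there is such an $e$. We prove the assertion for all $\alpha$ near $\alpha_0$, including $\alpha_0$ itself. Here $v\notin\cE$, and (\ref{eq:adm}) reads
\begin{equation}\label{eq:sides}
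\chi(e,v)\le0\quad\mbox{if }\alpha\ge\alpha_0,\qquad\chi(v,e)\le0\quad\mbox{if }\alpha\le\alpha_0.
\end{equation}
Write $v=se+tu$ with $t>0$, so that
$$
\chi(e,v)=s+t\chi(e,u),\qquad\chi(v,e)=s+t\chi(u,e).
$$
One of these integers is positive. By Lemma \ref{lem:u}, $s\ge1$, and $s>1$ if $\alpha_0=\infty$. So $e$ is smaller than $v$ and has smaller rank. By induction, there is an $\alpha_0$-stable system $y$ of type $e$.

We have $\chi(u,u)=1-g$ if $\alpha_0<\infty$, and $\chi(u,u)=0$ otherwise. So Lemma \ref{lem:u} also shows that $\chi(u,v)$ and $\chi(v,u)$ are negative. Since
$$
\chi(v,v)=s\chi(e,v)+t\chi(u,v)=s\chi(v,e)+t\chi(v,u),
$$
either inequality in (\ref{eq:sides}) implies $\chi(v,v)<0$. Thus admissibility is equivalent to (\ref{eq:sides}).

Let $x$ be $\alpha$-stable of type $v$. By Theorem \ref{th:van} at $\alpha_0$, both $\Ext^2(x,y)$ and $\Ext^2(y,x)$ vanish. By stability, $\Hom(y,x)=0$ if $\alpha\ge\alpha_0$, and $\Hom(x,y)=0$ if $\alpha\le\alpha_0$. This gives (\ref{eq:sides}).

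Conversely, assume (\ref{eq:sides}). Then $\alpha\ne\alpha_0$, and exactly one of $\chi(e,v)$, $\chi(v,e)$ is positive. Call it $m$, and put $b=v-me$. Then $b=tu-t\chi(e,u)e$ or $b=tu-t\chi(u,e)e$. So $b$ is on the wall, has positive rank and has $\lambda(b)\ge0$. Moreover $\chi(e,b)\le0$ and $\chi(b,e)\le0$.

We claim that there is an $\alpha_0$-semistable system of type $b$. If $\lambda(b)=0$, take a semistable bundle. Otherwise the primitive type dividing $b$ is $\alpha_0$-admissible and smaller than $v$, and we take a direct sum of stable systems of that type. Adding $y^{\oplus m}$, we get an $\alpha_0$-semistable system of type $v$. If there were no $\alpha$-stable one, Lemma \ref{lem:flip}(ii) would contradict (\ref{eq:sides}).

\smallskip
{\it Step 2. The assertion holds at some point of each interval of non-special values.}

Suppose first that $\lambda\ge2$ and $\mu\le g-1$, so that $h\ge k\ge2n$. Then $\chi(v,v)\ge2$, unless $g\ge4$ and $v=np$, in which case every $\alpha$ is special. So $v$ is not admissible, by (\ref{eq:cone}). There is no stable system either, by Theorem \ref{th:van} and (\ref{eq:simple}).

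Now exclude this case. Then $\mu_\alpha(v)<\mu_\alpha(p)$ implies $\lambda<2$, and $\mu_\alpha(v)>\mu_\alpha(p)$ implies $\mu>g-1$. It is therefore enough to treat large $\alpha$ when $\lambda<2$, and $\alpha=0$ when $\mu>g-1$.

If $k<n$ and $\alpha$ is large, there is no stable system. Also $\mu_\alpha(v)<\mu_\alpha(e_1)$, so (\ref{eq:adm}) fails for $j=0$.

If $k=n$ and $\alpha$ is large, then $\chi(v,e_1)=n-d$ and $\chi(v,v)=n(n-d)$. So admissibility means $d\ge0$ for $n=1$, and $d>n$ for $n\ge2$. This is the right condition, by Theorem \ref{th:known}.

If $n<k<2n$, take $\alpha=\infty$. By Lemma \ref{lem:span}, stable systems exist for $v$ if and only if they exist for the smaller type $Dv$. The involution $D$ reverses the order of the values $\lambda\in[1,\infty]$. By (\ref{eq:ej}), $\chi(Dv,De_{j+1})=\chi(v,e_j)$. So $v$ is admissible if and only if $Dv$ is, and induction applies.

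If $\mu>g-1$, take $\alpha=0$. When $h>0$, the same argument applies with $S$ in place of $D$. Indeed $h<k$, and $h^0(E)\ge k$ if and only if $h^0(E^*\otimes K)\ge h$. When $h\le0$, every stable bundle of rank $n$ and degree $d$ has at least $k$ sections. In this case $\chi(v,v)<0$, and (\ref{eq:chi}) gives $\chi(e_{j+1},v)\le0$ whenever $\mu\le\mu(e_{j+1})$. So $v$ is admissible.
\end{proof}

\begin{theorem}\label{th:ex}
Let $C$ be a Petri curve of genus $2\le g\le5$, let $v=(n,d,k)$ with $n,k\ge1$, and let $0<\alpha<\infty$.
\begin{itemize}
\item[(i)] If $v\in\cE$, then $G(\alpha;v)$ is a point.
\item[(ii)] If $v=np$, then $G(\alpha;v)\ne\emptyset$ if and only if $n\le g-3$.
\item[(iii)] If $g\ge4$, $v\ne np$ and $\mu_\alpha(v)=\mu_\alpha(p)$, then $G(\alpha;v)\ne\emptyset$ if and only if $d\ge2k$.
\item[(iv)] In all other cases, $G(\alpha;v)\ne\emptyset$ if and only if
\begin{itemize}
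\item[(a)] $(n-k)\alpha<d$;
\item[(b)] the last $e\in\cE$ with $\mu_\alpha(e)\le\mu_\alpha(v)$ satisfies $\chi(v,e)\le0$, and also $\chi(e,v)\le0$ if the two slopes are equal;
\item[(c)] $\gcd(n,d,k)=1$ if $\beta(v)=1$.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{proof}
No member of $\cE$ has a special value in $(0,\infty)$. So (i) follows from Propositions \ref{prop:ex} and \ref{prop:irr}. Part (ii) is contained in Proposition \ref{prop:ray} and the proof of Theorem \ref{th:irr}. Conditions (a) and (b) restate (\ref{eq:adm}), which proves (iv).

For (iii), denote the special value by $\alpha_0$. Note that $\chi(p,v)=\chi(v,p)=2k-d$. Let $x$ be $\alpha_0$-stable of type $v$, and let $y$ have type $p$. Then $\Hom(y,x)=0$, and $\Ext^2(y,x)=0$ by Theorem \ref{th:van}. So $d\ge2k$.

Conversely, let $d\ge2k$. Write $v=sp+tu$, where $s>0$ and $t\ne0$. Then $2k-d=s(5-g)-t\nu$. So $p$ lies above $v$, and $d>2k$ if $g=5$. From $k+h=(g-1)n+2k-d$ we get $kh<(g-1)n^2$, that is $\chi(v,v)<0$.

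Take $\alpha$ slightly smaller than $\alpha_0$. For $g=4$, condition (\ref{eq:adm}) reads $7k\le4d$, which holds. For $g=5$, it involves only $e_j$ with $|j|$ large, and it holds because $\chi(v,e_j)/j^2\to2k-d<0$. So there is a generic $\alpha$-stable $x$ of type $v$. As $\mu_\alpha(p)<\mu_\alpha(v)$, it has no quotient with type in $\NN p$.

Suppose that $x$ is not $\alpha_0$-stable. Choose $0\to a\to x\to b\to0$ on the wall with $a$ being $\alpha_0$-stable. By Theorem \ref{th:van}, $\Ext^2(b,x)=0$, so Lemma \ref{lem:generic} applies. If the type of $a$ is not in $\NN p$, then $\Ext^2(a,a)=0$, and the proof of Lemma \ref{lem:flip}(i) gives $\chi(a,a)=1$. Since $a$ is also $\alpha$-stable, its type is then in $\cE$. This is impossible, as $\alpha_0$ is special for $a$. So $a$ has type $mp$, and
$$
\chi(a,b)=m(2k-d)-m^2(5-g)\le-m.
$$
But $\dim\Ext^2(a,a)=m-1$, by the Petri condition and Proposition \ref{prop:ray}. This contradicts Lemma \ref{lem:generic}.
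\end{proof}

\section{The general case}

Now let $C$ be any curve of genus $g\ge2$. We write $\chi_E=d-n(g-1)=k-h$. For bundles $A$ and $B$, we write $\chi(A,B)=\chi(A^*\otimes B)$. When $h\le0$, the systems of type $v$ with $H^1(E)=0$ form a Grassmann bundle over a non-empty open substack of the stack of bundles. So they form a smooth irreducible stack $\mathcal U(v)$.

The following variant of Hopf's lemma bounds the obstruction groups (\ref{eq:ext2}).

\begin{lemma}\label{lem:hopf}
Let $N$ be a subbundle of $V\otimes\cO$ with $H^0(N)=0$. Let $B$ be a bundle whose sections generate a subsheaf of rank $m$. Then
$$
h^0(N\otimes B)\le\rk N\cdot(h^0(B)-m).
$$
\end{lemma}

\begin{proof}
Let $U\subset C$ be the open set on which the evaluation map of $B$ has rank $m$. Let $W\subset V^*$ be spanned by the kernels of the maps $V^*\to N^*_o$ for $o\in U$. Then $(V^*/W)\otimes\cO$ is a quotient of $N^*$, so $W=V^*$. Hence $N^*$ is generically generated by $\rk N$ sections, each vanishing at some point $o_i\in U$. This gives an injection $N\to\bigoplus\cO(-o_i)$, and $h^0(B(-o_i))=h^0(B)-m$.
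\end{proof}

In most cases, the next result is due to Teixidor i Bigas \cite{te} for general curves, and to Ballico for arbitrary curves under coprimality hypotheses (see \cite[section 8]{ns}).

\begin{proposition}\label{prop:gen}
If $k>n$ and $h\le0$, a generic member of $\mathcal U(v)$ is $\alpha$-stable for all $0<\alpha<\infty$.
\end{proposition}

\begin{proof}
Let $x=(E,V)$ be generic. Since $E$ is stable, it is enough to show that $x$ is $\infty$-semistable. Suppose not. Let $a=(F,W)$ be a saturated subsystem maximising $w/r$, where $w=\dim W$ and $r=\rk F$. Thus $w/r>k/n>1$.

By maximality, $W$ generates a subsheaf $F_0$ of rank $r$. Also $H^0(F_0^*)=0$, since the kernel of a non-zero map $F_0\to\cO$ would have rank $r-1$ and contain $w-1$ independent sections from $W$. Lemma \ref{lem:hopf} gives $h^1(F)\le h^0(F_0^*\otimes K)\le r(g-1)$. In other words, $f:=h^0(F)\le\deg F$.

Let $b=x/a$. Then
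$$
-\chi(a,b)=(w-r)(\chi_E-f+h^1(F))+(n-r)\deg F-w(k-w).
$$
Since $H^1(E)=0$, we have $\Ext^2(b,x)=0$. By Lemmas \ref{lem:generic} and \ref{lem:hopf}, $-\chi(a,b)\le(w-r)h^1(F)$. Using $w\le f\le\deg F$, we get
$$
(w-r)(\chi_E-f)+(n-r)w\le w(k-w).
$$
If $\chi_E-f\ge k-w$, this gives $nw\le rk$, a contradiction.

When $k=\chi_E$ we have $f=w$, so the contradiction is reached. Thus $(E,H^0(E))$ is $\infty$-semistable for generic $E$. For arbitrary $k$ it follows that $f\le r\chi_E/n$. Hence $\chi_E-f\ge(n-r)k/n>k-w$, and we reach the contradiction again.
\end{proof}

\begin{theorem}\label{th:gen}
Let $C$ be any curve of genus $g\ge2$. Suppose that $k\ge1$, $h\le0$ and $0<\alpha<\infty$. Then $G(\alpha;n,d,k)\ne\emptyset$ if and only if $(n-k)\alpha<d$. If in addition
\begin{equation}\label{eq:par}
nh+(k-2n)(gn-k)\le0,
\end{equation}
then the non-empty spaces $G(\alpha;n,d,k)$ are integral local complete intersections of dimension $\beta(n,d,k)$, and they are birational to one another.
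\end{theorem}

Given $h\le0$, condition (\ref{eq:par}) is automatic unless $2n<k<gn$.

\begin{proof}
The first assertion is clear for $n=1$. For $n\ge2$ it follows from Theorem \ref{th:known} and Proposition \ref{prop:gen}.

For the second, it is enough to show that the locus where $H^1(E)\ne0$ has dimension less than $\beta$. Indeed, the smooth irreducible open subset coming from $\mathcal U(v)$ is then dense. So the space has the expected dimension and is a local complete intersection. Being generically smooth, it is reduced.

Let $(E,V)$ be $\alpha$-stable with $\eta:=h^1(E)>0$. Define a quotient bundle $Q$ of $E$ by letting $Q^*\otimes K$ be the subbundle generically generated by $H^0(E^*\otimes K)$. Let $F\subset Q$ be the subbundle generically generated by $H^0(Q)$. We obtain a filtration of $E$ with factors
$$
E_1=\ker(E\to Q),\qquad F,\qquad E_3=Q/F.
$$
Put $n_i=\rk E_i$, $\chi_i=\chi(E_i)$, $r=\rk F$, $m=\rk Q$, $a=h^0(F)=h^0(Q)$ and $b=h^1(F)$. Then
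$$
h^1(Q)=\eta\ge m,\qquad b=\eta+\chi_3,\qquad\chi_E=\chi_1+a-\eta.
$$

We first record what stability gives. The quotient system with bundle $Q$ has $\alpha$-slope at least $\mu_\alpha(v)$. So either $a\ge mk/n$ or $\mu(Q)\ge\mu$. In the second case $a\ge\chi(Q)\ge m\chi_E/n$. Thus in both cases
\begin{equation}\label{eq:a}
a\ge mk/n.
\end{equation}
Also $(E_1,0)$ is a subsystem and $(E_3,0)$ is a quotient system. So $\mu(E_1)\le\mu_\alpha(v)\le\mu(E_3)$ whenever these slopes are defined. As $\mu_\alpha(v)>g-1$, this gives
\begin{equation}\label{eq:13}
\chi_3\ge0,\qquad n_1\chi_3\ge n_3\chi_1.
\end{equation}

Both $F$ and $F^*\otimes K$ are generically generated. So the Harder--Narasimhan slopes of $F$ lie in $[0,c]$, and Clifford's theorem gives $\deg F\ge2(a-r)$. Equivalently $a+b\le r(g+1)$, whence
\begin{equation}\label{eq:eps}
\epsilon:=m(g+1)-a-\eta\ge\chi_3.
\end{equation}
By Lemma \ref{lem:hopf}, the Petri map of $(F,H^0(F))$ has rank at least $ab-(a-r)(b-r)=r(a+b-r)$. Its image annihilates the deformations of $F$ which preserve $h^0$. So such bundles $F$ have codimension at least $r(a+b-r)$ in the stack of bundles.

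Now fix all these numerical invariants. Let $\gamma$ be the codimension of the corresponding bundles $E$ in the stack of bundles of rank $n$ and degree $d$. The corresponding locus in $G(\alpha;v)$ has dimension at most
$$
n^2(g-1)+1-\gamma+k(\chi_E+\eta-k)=\beta+k\eta-\gamma.
$$
So we must show that $\gamma>k\eta$.

The stack of filtered bundles is smooth over the product of the stacks of the three factors. Its dimension is $n^2(g-1)+\chi(E_1,Q)+\chi(F,E_3)$. Here
$$
-\chi(E_1,Q)=m\chi_1-n_1(a-\eta)+n_1m(g-1),\qquad-\chi(F,E_3)=n_3\deg F-r\chi_3.
$$
Therefore
\begin{align*}
\gamma&\ge-\chi(E_1,Q)-\chi(F,E_3)+r(a+b-r)\\
&\ge m\chi_1-n_1(a-\eta)+n_1m(g-1)+2n_3(a-r)+r(a+\eta-r)\\
&=m\chi_E+2n(\eta-m)+m^2+n_3(n_3+\chi_E)+(n_1\epsilon-n_3\chi_1).
\end{align*}
The last two terms are non-negative, by (\ref{eq:13}) and (\ref{eq:eps}). So
$$
\gamma-k\eta\ge m^2-mh-(k-2n)(\eta-m).
$$
This is positive if $k\le2n$. If $k>2n$, note that (\ref{eq:a}) and (\ref{eq:eps}) give $\eta-m\le mg-a\le m(gn-k)/n$. Positivity then follows from (\ref{eq:par}).
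\end{proof}

\begin{cor}\label{cor:gen}
Let $C$ be any curve of genus $g\ge2$. Suppose that $k\ge1$, $\alpha>0$ and $d/n\ge1+(g+1)^2/4$. Then $G(\alpha;n,d,k)\ne\emptyset$ if and only if $k\le d-n(g-1)$ and $(n-k)\alpha<d$. In that case it is an integral local complete intersection of dimension $\beta(n,d,k)$, whose birational type does not depend on $\alpha$.
\end{cor}

\begin{proof}
The hypothesis implies $\mu\ge2g-1$. If $h>0$, then $\lambda>g$, and any system $(E,V)$ of this type has a non-zero map $E\to K$. Its image gives a quotient system of $\alpha$-slope at most $2g-2+\alpha g$, which contradicts stability. If $h\le0$, condition (\ref{eq:par}) can be written as $\mu\ge1+(\lambda-1)(g+2-\lambda)$. The right-hand side is at most $1+(g+1)^2/4$, so Theorem \ref{th:gen} applies.
\end{proof}

\section{Examples}

\begin{example}
Let $C$ be a plane quartic. For the three members of $\cE$, the inequalities $\chi(v,e)\le0$ are
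$$
3k\le d+2n,\qquad3k\le2d,\qquad k\le d-2n.
$$
The type $(3,13,8)$ satisfies the second but not the third. By Theorem \ref{th:ex}, $G(\alpha;3,13,8)\ne\emptyset$ if and only if $\alpha>1$. As in the exceptional cases of \cite[Theorem 8.4]{ln2}, the whole moduli space is created in a single flip.
\end{example}

\begin{example}
Let $C$ be a Petri curve of genus $4$, and let $v=(4,13,7)$. Then $\beta(v)=7$, and the special value is $\alpha=1$. For $\alpha\ne1$, condition (b) of Theorem \ref{th:ex} reads $7k\le4d$, which holds. On the other hand $d<2k$. So $G(\alpha;4,13,7)$ is non-empty for every $\alpha>0$ except $\alpha=1$. In genus $0$, the corresponding set of $\alpha$ is always an interval \cite[Corollary 3.4]{ln1}.
\end{example}

The last example shows that (\ref{eq:par}) is close to optimal.

\begin{proposition}
Let $C$ be hyperelliptic, and let $2\le j\le g-2$, $n\ge2$ and $k=(j+1)n-1$. Suppose that $h\le0$ and
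$$
nh+(k-2n)(gn-k-1)>0.
$$
Then $G(\alpha;n,d,k)$ is reducible for some $\alpha$. In particular, for odd $g\ge5$, the constant $1+(g+1)^2/4$ in Corollary \ref{cor:gen} cannot be lowered.
\end{proposition}

\begin{proof}
Let $H$ be the hyperelliptic line bundle. The system $y=(H^j,H^0(H^j))$ has type $(1,2j,j+1)$. Put $v'=v-(1,2j,j+1)=(n',d',k')$. Then $h'<0$, $j\le\lambda(v')<j+1$ and $\mu(v')>2j$. So $\mu_{\alpha_0}(v')=\mu_{\alpha_0}(y)$ for some $\alpha_0>0$, and $G(\alpha_0;v')\ne\emptyset$ by Proposition \ref{prop:gen}. Moreover
$$
\chi(y,v')=k'-2jn'+jh'<0.
$$
Hence, for each $z\in G(\alpha_0;v')$, there are non-split extensions $0\to z\to x\to y\to0$. These are $\alpha$-stable for $\alpha$ slightly larger than $\alpha_0$, and $x$ determines $z$ and the extension class up to a scalar. They form a family of dimension at least
$$
\beta(v')-\chi(y,v')-1=\beta(v)-1+\chi(v,y).
$$
Now $\chi(v,y)=h+(k-2n)(g-1-j)$, which is positive by hypothesis. All members of the family have $H^1(E)\ne0$. So the family cannot lie in the component of dimension $\beta(v)$ given by Proposition \ref{prop:gen}.

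For the last statement, take $j=(g+1)/2$ and $h=1-(k-2n)(g-1-j)$. Then $d/n\to1+(g+1)^2/4$ as $n\to\infty$.
\end{proof}

\end{document}
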